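\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\oD}{\overline{D}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf The Cameron--Martin theorem for the $\sigma$-finite measures
of conditioned Brownian motions in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
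\end{center}

\begin{abstract}
Brownian motion conditioned to stay in an unbounded uniform domain of $\bR^d$
gives rise to a $\sigma$-finite measure on path space.
We determine all translations under which this measure is quasi-invariant,
and show that every other translation is singular.
For the planar penalisation measure of Najnudel, Roynette and Yor,
a Cameron--Martin path $h$ is admissible if and only if
$\int_2^\infty \log(1+|h_t|)\,t^{-1}(\log t)^{-2}\d t<\infty$.
The main tool is a Poincar\'e--Hardy inequality for heat kernel measures,
which we derive from the parabolic Harnack inequality without any convexity.
\end{abstract}

\section{Introduction}

Let $X$ be the coordinate process on $\Omega=C([0,\infty)\to\bR^d)$,
with natural filtration $(\cF_t)$, and let $W_x$ be the Wiener measure started at $x$.
Throughout, $D\neq\bR^d$ is an unbounded domain
whose boundary points are regular for the Dirichlet problem.
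We assume that $D$ is {\em uniform}:
any $x,y\in D$ are joined in $D$ by a curve of length at most $C|x-y|$
whose points $z$ satisfy $\dist(z,\partial D)\ge C^{-1}\min(|z-x|,|z-y|)$.
Examples are the exterior of a ball ($d\ge2$), convex cones,
domains above Lipschitz graphs, and many domains with fractal boundary.

Up to a constant factor, there is a unique continuous function $\varphi$ on $\bR^d$
which is positive and harmonic in $D$ and vanishes outside $D$ (see \cite{GS}).
Fix $o\in D$, normalise $\varphi(o)=1$, and write $W=W_o$. Set
\begin{align*}
\zeta=\zeta(X)=\inf\{t\ge0:X_t\notin D\},\qquad g(X)=\sup\{t\ge0:X_t\notin D\}.
\end{align*}
We study the $\sigma$-finite measure $\sW$, carried by $\{g<\infty\}$, such that
\begin{align}
\sW[F_t\,;\,X_s\in D\text{ for all }s\ge t]=W[F_t\,\varphi(X_t)]
\label{eq: def}
\end{align}
for all $t\ge0$ and all non-negative $\cF_t$-measurable $F_t$.
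Its restriction $Q$ to $\{\zeta=\infty\}$ is the law of Brownian motion conditioned to stay in $D$.
It is the measure that Najnudel--Nikeghbali \cite{NN} attach to the submartingale $\varphi(X_t)$.
Here are some special cases.
\begin{itemize}
\item[(i)] For $d=1$ and $o=0$, the sum of the measures of $(-1,\infty)$ and $(-\infty,1)$
is the measure of Najnudel--Roynette--Yor \cite[Chap.~1]{NRY} unifying Brownian penalisations.
\item[(ii)] For $d=2$ and $D=\{|x|>1\}$, it is a constant multiple of
their planar measure \cite[Chap.~2]{NRY}, started at $o$.
\item[(iii)] For $d\ge3$ and $D=\{|x|>1\}$, it is a constant multiple of $W$.
\item[(iv)] For $D=\{x_1<\cdots<x_d\}$, the law $Q$ is that of Dyson's Brownian motion.
\end{itemize}

Let $H$ be the space of paths $h_t=\int_0^tf(s)\d s$ with $f\in L^2([0,\infty);\bR^d)$.
In case (i), Yano \cite{Y2} proved a Cameron--Martin formula for $f\in L^2\cap L^1$.
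He pointed out that the dichotomy between quasi-invariance and singularity was missing,
and so was an integration by parts formula.
We obtain the dichotomy for every $D$ as above, with a single criterion.
Write $T_h\sW$ for the image of $\sW$ under $X\mapsto X+h$, and
\begin{align*}
\cE_t(f;X)=\exp\Big(\int_0^tf(s)\cdot\d X_s-\frac12\int_0^t|f(s)|^2\d s\Big).
\end{align*}

\begin{Thm}\label{thm: main}
For $h\in\Omega$, the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $T_h\sW$ and $\sW$ are not mutually singular.
\item[\rm(b)] $h\in H$, $\sW(g(X+h)<\infty)>0$ and $\sW(g(X-h)<\infty)>0$.
\item[\rm(c)] $h\in H$ and
\begin{align}
W\big[\varphi(X_\zeta+h_\zeta)+\varphi(X_\zeta-h_\zeta)\,;\,\zeta<\infty\big]<\infty.
\label{eq: test}
\end{align}
\item[\rm(d)] $h\in H$, the limit $\cE(f;X)=\lim_{t\to\infty}\cE_t(f;X)$
exists in $(0,\infty)$ $\sW$-a.e., and for every non-negative measurable $F$,
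\begin{align}
\sW[F(X+h)]=\sW[F(X)\cE(f;X)].
\label{eq: CM}
\end{align}
\end{itemize}
\end{Thm}

We call such an $h$ {\em admissible}.
By (b), the only obstruction within $H$ is the one visible from the supports.
Condition (c) involves only the exit law of ordinary Brownian motion.
The following remarks describe the consequences and the proof.

\medskip
$\mathbf{1^\circ).}$ {\bf Explicit tests.}

\begin{Cor}\label{cor: tests}
Let $h\in H$.
\begin{itemize}
\item[\rm(i)] For the planar measure of Najnudel--Roynette--Yor, $h$ is admissible if and only if
\begin{align}
\int_2^\infty\frac{\log(1+|h_t|)}{t(\log t)^2}\,\d t<\infty.
\label{eq: plane}
\end{align}
The limit $\cE(f;X)$ exists in $(0,\infty)$ a.e. whether or not \eqref{eq: plane} holds.
\item[\rm(ii)] Let $D$ be a convex polyhedral cone, and $L$ the largest linear subspace in $\oD$.
Then $h$ is admissible if and only if $\int_1^\infty\dist(h_t,L)\,t^{-3/2}\d t<\infty$.
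\item[\rm(iii)] Let $D=\bR^2\setminus\bigcup_{n\ge0}3^n\mathbf C$,
where $\mathbf C\subset[0,1]\times\{0\}$ is the middle-thirds Cantor set.
There is $\tau\in(0,\log2/\log3]$ such that a path $h$ with values in $\{0\}\times\bR$
is admissible if and only if $\int_1^\infty(|h_t|/\sqrt t)^{\tau}\,\d t/t<\infty$.
\end{itemize}
\end{Cor}

The planar measure is thus very rigid.
For $0<\eps<1/2$ and $v\ne0$, the path $h_t=((1+t)^\eps-1)v$ is admissible in all these cones,
but is a singular translation in the plane,
although the right-hand side of \eqref{eq: CM} makes sense.
Yano \cite{Y2} suggested that, on the line, \eqref{eq: CM} holds
for all $f\in L^2\cap L^1(\frac{\d s}{1+\sqrt s})$,
the class for which he had constructed the Wiener integral in \cite{Y1}.
The planar analogue is therefore false.

\medskip
$\mathbf{2^\circ).}$ {\bf Penalisation by a moving obstacle.}
The theorem decides which motions $h\in H$ of the obstacle $D^c$
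give a penalisation that is still governed by $\sW$.

\begin{Cor}\label{cor: moving}
Let $h\in H$ and $M_t=Q[\int_0^tf\cdot\d X]$. There is $c_h\in(0,\infty)$ such that
\begin{align}
\frac{W(\zeta(X+h)>t)}{W(\zeta>t)}\sim c_h\,\e^{M_t}\qquad(t\to\infty),
\label{eq: ratio}
\end{align}
and $W(\,\cdot\mid\zeta(X+h)>t)$ converges on each $\cF_s$ to a probability measure $Q^h$.
If $h$ is admissible, then the ratio in \eqref{eq: ratio} tends to
$\sW(\zeta(X+h)=\infty)\in(0,\infty)$, and $Q^h=\sW(\,\cdot\mid\zeta(X+h)=\infty)$.
Otherwise $Q^h$ is singular with respect to $\sW$.
\end{Cor}

$\mathbf{3^\circ).}$ {\bf Integration by parts.}
The next corollary supplies a class of functionals for the formula proposed in \cite{Y2}.
Its hypothesis on $h$ follows from admissibility in each case of Corollary \ref{cor: tests}.

\begin{Cor}\label{cor: ibp}
Suppose that $sh$ is admissible for all $s\in\bR$.
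Let $F,\partial_hF\in L^1(\sW)$ be such that, for a.e. $X$, the map $s\mapsto F(X+sh)$
is locally absolutely continuous with derivative $\partial_hF(X+sh)$.
Then $F\int_0^\infty f\cdot\d X\in L^1(\sW)$ and
\begin{align*}
\sW[\partial_hF]=\sW\Big[F\int_0^\infty f(s)\cdot\d X_s\Big].
\end{align*}
\end{Cor}

$\mathbf{4^\circ).}$ {\bf Comparison with earlier work.}
On a half-line, \eqref{eq: test} becomes $\int_1^\infty|h_t|t^{-3/2}\d t<\infty$.
For monotone boundaries this integral is classical:
it appears in the Dvoretzky--Erd\H os test \cite{DE}
and in Uchiyama's theorem \cite{U} on moving boundaries.
Aurzada--Kramm \cite{AK} treat the latter by a change of measure and the Bessel process,
which is also our starting point for \eqref{eq: ratio}.
The integral \eqref{eq: plane} is, for monotone $|h|$, the one in
the Collin--Comets test \cite{CC} for the rate of escape of conditioned planar Brownian motion.
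Our concern is $d\ge2$, where we know of no earlier Cameron--Martin theorem for $\sW$
apart from the classical case (iii).

The proof in \cite{Y2} uses the inequality of Funaki--Hariya--Yor \cite{FHY}
for the centered Bessel process, which comes from log-concavity.
A general $D$ offers neither log-concavity nor explicit formulae.
Proposition \ref{prop: gauss} is our substitute.

\medskip
$\mathbf{5^\circ).}$ {\bf Sketch of the proof.}
For $a\in\bR^d$ put $w=\varphi(\cdot+a)-\varphi$.
The positive measure $-w\Delta w$ links \eqref{eq: test} with the Dirichlet energy of $w$.
The implication (d)$\Rightarrow$(a) is trivial, and the others form three steps.
\begin{itemize}
\item[] Step 1, (a)$\Rightarrow$(b). Centered Wiener integrals detect every $h\notin H$.
\item[] Step 2, (b)$\Rightarrow$(c). The conditional probabilities, given $X_t$,
that $X\pm h$ stays in $D$ have finite total energy.
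They provide a competitor for $w$ in the Dirichlet principle on $D\cap(D-h_t)$.
\item[] Step 3, (c)$\Rightarrow$(d). Finite energy forces
$\varphi(X_t+h_t)/\varphi(X_t)\to1$.
\end{itemize}
The energy estimates are local, and they must be integrated against the heat kernel.
Gaussian upper and lower bounds cannot do this exactly, because their exponents have different constants.
Lemma \ref{lem: transfer} and Proposition \ref{prop: hardy} overcome this difficulty.

\medskip
Section \ref{sec: cond} contains the estimates for the conditioned process,
and Section \ref{sec: Wint} those for stochastic integrals.
Theorem \ref{thm: main} is proved in Section \ref{sec: proof},
and the corollaries in Section \ref{sec: cor}.

\section{Conditioned Brownian motion}\label{sec: cond}

\subsection{Notations}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $D$ and $o$.
For a Euclidean ball $B=B(x,r)$ we write $nB=B(x,nr)$.
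The function $\varphi$ is continuous and subharmonic, hence in $H^1_{\rm loc}(\bR^d)$. Set
\begin{align*}
m=\varphi^2\d x,\qquad \ell=|\nabla\varphi|^2\d x,\qquad \mu=\Delta\varphi,\qquad
b=\nabla\varphi/\varphi,\qquad \cL=\tfrac12\Delta+b\cdot\nabla.
\end{align*}
Here $\mu$ is a positive Radon measure on $\partial D$.

Let $\cK$ be the class of bounded $k\in H^1_{\rm loc}(D)$
with $\int_B|\nabla k|^2\d m<\infty$ for every ball $B$.
If $\theta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, then
\begin{align*}
\int_B|\nabla(\theta(\varphi/\eps))|^2\d m\le C\ell(B\cap\{0<\varphi<2\eps\})\to0
\qquad(\eps\to0).
\end{align*}
By {\em cut-off} we mean multiplication by these functions and by the usual cut-offs at infinity.
It reduces our estimates for $k\in\cK$ to the case of compact support in $D$.

\begin{Lem}\label{lem: ground}
If $k\in\cK$ has bounded support, then $k\varphi\in H^1_0(D)$ and
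\begin{align*}
\int|\nabla(k\varphi)|^2\d x=\int|\nabla k|^2\d m,\qquad
\int k^2\d\ell\le4\int|\nabla k|^2\d m.
\end{align*}
In particular $\ell(B)\le Cr^{-2}m(2B)$ for a ball $B$ of radius $r$.
\end{Lem}

\begin{proof}
Let $k$ have compact support in $D$. The two sides of the identity differ by
$\int\nabla(k^2\varphi)\cdot\nabla\varphi\,\d x=0$.
The inequality follows from $k\nabla\varphi=\nabla(k\varphi)-\varphi\nabla k$.
Cut-off gives the general case.
\end{proof}

For $x\in D$ define $Q_x$ by $Q_x[F_t]=W_x[F_t\varphi(X_t);\zeta>t]/\varphi(x)$, so that $Q=Q_o$.
Under $Q$ we have $\d X_t=\d\beta_t+b(X_t)\d t$ with a Brownian motion $\beta$.
Let $p_t$ be the density of Brownian motion started at $o$ and killed at $\zeta$, and put
\begin{align*}
q_t=p_t/\varphi,\qquad \|k\|_t^2=\int|k|^2q_t\,\d m=Q[|k(X_t)|^2].
\end{align*}
A {\em solution} means a continuous local weak solution of $\partial_tu=\cL u$
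for the form $\frac12\int|\nabla k|^2\d m$ on $L^2(\oD,m)$. Write
\begin{align*}
Z(t,x;r)=(t-r^2,t]\times(B(x,r)\cap\oD),\qquad
\Gamma_t(x)=\frac{\e^{-c|x-o|^2/t}}{m(B(o,\sqrt t))}.
\end{align*}

Gyrya and Saloff-Coste proved that this form satisfies the parabolic Harnack inequality.
We state their theorem together with its standard consequences (see also \cite{St}).
Since $D$ is uniform, its inner distance is comparable to the Euclidean one.

\begin{Thm}[{\cite[Chaps.~2, 4 and 5]{GS}}]\label{thm: GS}
Each $Q_x$ is a probability measure, and the following hold.
\begin{itemize}
\item[\rm(i)] For a ball $B$ of radius $r$ centered in $\oD$ and for $k\in\cK$,
\begin{align*}
m(2B)\le Cm(B),\qquad
\inf_{\alpha\in\bR}\int_B(k-\alpha)^2\d m\le Cr^2\int_{CB}|\nabla k|^2\d m.
\end{align*}
\item[\rm(ii)] The function $q$ and its time derivatives are solutions on $(0,\infty)\times\oD$, and
\begin{align*}
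q_t(x)\ge\frac{c\,\e^{-C|x-o|^2/t}}{m(B(o,\sqrt t))},\qquad
|\partial_t^jq_t|\le Ct^{-j}\Gamma_t\quad(0\le j\le3).
\end{align*}
\item[\rm(iii)] There is $A\ge1$ such that $u(t-s,x)\le Au(t,x)$
for every non-negative solution in $Z(t,x;2\sqrt s)$.
For a non-negative solution in $(t-4s,t]\times\oD$,
we have $u(t-s,y)\le C_Ku(t,x)$ whenever $|x-y|\le K\sqrt s$.
\end{itemize}
\end{Thm}

By doubling and summation over annuli, any measure $\nu$ satisfies
\begin{align}
\int\Gamma_t\,\d\nu\le\frac{CM}t\qquad\text{if }\
\nu(B(o,r))\le Mr^{-2}m(B(o,r))\text{ for all }r\ge\sqrt t.
\label{eq: annuli}
\end{align}
This applies to $\nu=\ell$. As $\nabla\varphi$ is bounded near $o$, we get
\begin{align}
\|b\|_t^2=\int q_t\,\d\ell\le C/(1+t).
\label{eq: drift}
\end{align}
Subharmonicity gives $\varphi(x)^2\le Cr^{-d}m(B(x,r))$, so $\varphi$ has polynomial growth.

\subsection{The $\sigma$-finite measure and the exit law}

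Let $\sW_T$ be the finite measure under which $X$ follows $\varphi(X_T)\cdot W$ up to time $T$
and $Q_{X_T}$ afterwards. For $t\ge T$,
\begin{align}
\sW_T[F_t]=W[F_t\,\varphi(X_t)\,;\,X\in D\text{ on }[T,t]].
\label{eq: WT}
\end{align}
Hence $\sW_T$ is the restriction of $\sW_t$ to $\{X\in D\text{ on }[T,\infty)\}$,
and $\sW=\sup_T\sW_T$ is the unique measure carried by $\{g<\infty\}$ that satisfies \eqref{eq: def}.
We shall use two properties.
\begin{itemize}
\item[(N1)] A $W$-null set in $\cF_t$ is $\sW$-null.
\item[(N2)] A tail event is $\sW$-null if and only if it is $Q$-null.
\end{itemize}
The second holds because, for $T>0$, the laws of $X_T$ under $\sW_T$ and $Q$
are both equivalent to Lebesgue measure on $D$.

\begin{Lem}\label{lem: exit}
$W(\zeta\in\d t,\,X_\zeta\in\d y)=\frac12q_t(y)\,\mu(\d y)\,\d t$.
\end{Lem}

\begin{proof}
Extend $p$ by zero outside $D$. By It\^o's formula, the left-hand side
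is the distribution $(\frac12\Delta-\partial_t)p$ on $(0,\infty)\times\bR^d$.
Suppose that $c_1\le q\le c_2$ near a point of $(0,\infty)\times\partial D$.
Near that point, $p-c_1\varphi$ and $c_2\varphi-p$ are continuous, non-negative,
and caloric where they are positive. So they are subcaloric, which means
\begin{align*}
\tfrac12c_1\,\mu\,\d t\le(\tfrac12\Delta-\partial_t)p\le\tfrac12c_2\,\mu\,\d t.
\end{align*}
The claim follows from the continuity of $q$.
\end{proof}

\subsection{Monotonicity in time}

The next estimate is a part of the Li--Yau inequality \cite{LY}, but we obtain it without a curvature bound.
The idea of comparing a positive solution with its time shift
goes back at least to Kor\'anyi--Taylor \cite{KT}.

\begin{Lem}\label{lem: LY}
Let $u\ge0$ be a solution in $Z(t,x;r)$, differentiable in time. Then
$\partial_tu(t,x)\ge-C_0r^{-2}u(t,x)$.
\end{Lem}

\begin{proof}
Fix a small $s>0$. Let $P(\alpha,\varrho)$ be the statement
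\begin{align*}
v:=(1+\alpha)u-u(\cdot-s,\cdot)\ge0\quad\text{in }Z(t,x;\varrho).
\end{align*}
The Harnack inequality gives $P(A,r-2\sqrt s)$.
Assume $P(\alpha,\varrho)$ with $\alpha\le A$ and $\varrho\le r-2\sqrt s$,
and put $N=\lceil2A/\alpha\rceil$. We claim that
\begin{align}
P\big((1-\tfrac1{2A})\alpha,\ \varrho-2\sqrt{Ns}\big)\quad\text{holds.}
\label{eq: improve}
\end{align}
Take $(t',x')$ in the smaller cylinder,
and let $u_j,v_j$ be the values of $u,v$ at $(t'-js,x')$.
Suppose that $v_0<\alpha u_0/(2A)$, so that in particular $u_0>0$.
The Harnack inequality for $v$ gives $v_j\le\alpha u_0/2$ for $j\le N$.
Since $u_{j+1}=(1+\alpha)u_j-v_j$, induction gives $u_j\ge(1+j\alpha/2)u_0$.
Thus $u_N>Au_0$, which contradicts the Harnack inequality for $u$. This proves \eqref{eq: improve}.

After $n$ iterations we reach $\alpha_n=A(1-\frac1{2A})^n$.
The total loss of radius is bounded by a geometric sum, and is at most $C\sqrt{s/\alpha_n}$.
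Take the largest $n$ for which this bound is less than $r$.
Then $\alpha_n\le C_0s/r^2$, so $u(t-s,x)\le(1+C_0s/r^2)u(t,x)$. Let $s\to0$.
\end{proof}

Put $\lambda=12C_0/t$ and
\begin{align*}
z_t=\partial_tq_t+(\lambda+1/t)q_t.
\end{align*}
By Lemma \ref{lem: LY} and Theorem \ref{thm: GS}, $q_t/t\le z_t\le C\Gamma_t/t$.

\begin{Lem}\label{lem: far}
There is $K$ such that $z_t\le C\partial_tq_t+Ct^{-1}q_t1_{B(o,K\sqrt t)}$ for all $t>0$.
\end{Lem}

\begin{proof}
Extended by zero to non-positive times, $q$ and $\partial_tq$
are solutions on $\bR\times(\oD\setminus\{o\})$.
Let $r=|x-o|/4\ge\sqrt t$. By Lemma \ref{lem: LY},
the solution $v=\partial_tq+C_0r^{-2}q$ is non-negative in $B(x,2r)\cap\oD$ at all times.
The Harnack inequality gives
\begin{align*}
q_t(x)\le\int_0^tv(s,x)\,\d s\le At\,v(t,x).
\end{align*}
So $\partial_tq_t\ge q_t/(2At)$ outside $B(o,K\sqrt t)$ if $K$ is large.
Inside this ball we use $\partial_tq_t\ge-C_0q_t/t$.
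\end{proof}

We now write $q_t$ as a superposition of non-negative functions $u_s$,
each controlled on the spatial scale $\sqrt s$.

\begin{Lem}\label{lem: decomp}
Fix $t>0$ and put $S=t/8$. Let $\pi$ be Lebesgue measure on $(0,S)$ plus a unit mass at $S$.
There are functions $u_s,\bar u_s\ge0$ on $\oD$, $0<s\le S$, such that:
\begin{itemize}
\item[\rm(i)] $q_t=\int u_s\,\pi(\d s)$, $\ \int\bar u_s\,\pi(\d s)\le4q_t$
and $\int s^{-1}\bar u_s\,\pi(\d s)\le Cz_t$;
\item[\rm(ii)] $u_s(y)\le C\bar u_s(x)$ if $|x-y|\le8\sqrt s$;
\item[\rm(iii)] $\cL u_s\ge-\lambda u_s$ in $D$, and $u_s\le Cst^{-2}\Gamma_t$ for $s<S$.
\end{itemize}
\end{Lem}

\begin{proof}
Keep $\lambda=12C_0/t$ fixed and set $U(\tau)=\e^{\lambda(\tau-t)}q_\tau$.
Applying Lemma \ref{lem: LY} three times, we find that the solution $(\partial_\tau+\lambda)^jq_\tau$
is non-negative for $\tau\ge jt/12$, $j=1,2,3$.
Hence $U,U',U'',U'''\ge0$ for $\tau\ge t/4$. Define
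\begin{align*}
u_s&=sU''(t-s),&\bar u_s&=sU''(t-s/2)\qquad(s<S),\\
u_S&=(U+SU')(t-S),&\bar u_S&=(U+SU')(t-S/2).
\end{align*}
Taylor's formula reads
\begin{align*}
U(t)=U(t-T)+TU'(t-T)+\int_0^TsU''(t-s)\,\d s.
\end{align*}
Taking $T=S$ and $T=S/2$ gives the first two claims of (i).
Also $\int s^{-1}\bar u_s\,\pi(\d s)\le2U'(t)+U(t)/S\le Cz_t$.
Claim (ii) is the Harnack inequality for $(\partial_\tau+\lambda)^jq$, $j\le2$.
Claim (iii) follows from $\cL U^{(j)}=U^{(j+1)}-\lambda U^{(j)}$ and Theorem \ref{thm: GS}(ii).
\end{proof}

\subsection{A Poincar\'e--Hardy inequality}

\begin{Lem}\label{lem: transfer}
Let $0\le r_0\le\sqrt{t/8}$. Let $\nu,\nu_1,\nu_2$ be measures on $\oD$ such that
$\nu(B)\le\nu_1(4B)+r^{-2}\nu_2(4B)$ for every ball $B$ of radius $r\ge r_0$. Then
\begin{align*}
\int q_t\,\d\nu\le C\Big\{\int q_t\,\d\nu_1+\int z_t\,\d\nu_2
+\frac{r_0^4}{t^2}\int\Gamma_t\,\d\nu\Big\}.
\end{align*}
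\end{Lem}

\begin{proof}
For $s\ge r_0^2$, cover $\bR^d$ by balls $B$ of radius $\sqrt s$
such that the balls $4B$ have bounded overlap. By Lemma \ref{lem: decomp}(ii),
\begin{align*}
\int u_s\,\d\nu\le\sum_B\nu(B)\sup_{B\cap\oD}u_s
\le C\int\bar u_s\,(\d\nu_1+s^{-1}\d\nu_2).
\end{align*}
For $s<r_0^2$, use $u_s\le Cst^{-2}\Gamma_t$. Integrate with respect to $\pi$.
\end{proof}

\begin{Prop}\label{prop: hardy}
If $t>0$, $k\in\cK$ and $Q[k(X_t)]=0$, then
\begin{align*}
\frac1t\|k\|_t^2+\int k^2z_t\,\d m+\|kb\|_t^2\le C\|\nabla k\|_t^2.
\end{align*}
\end{Prop}

\begin{proof}
First let $k\in\cK$ have compact support in $D$, with arbitrary mean. Then
\begin{align}
\int k^2\partial_tq_t\,\d m=-\int k\nabla k\cdot\nabla q_t\,\d m
\le\int\pi(\d s)\int|k\nabla k\cdot\nabla u_s|\,\d m.
\label{eq: h1}
\end{align}
Let $B$ be a ball of radius $\sqrt s$, and let $\eta$ be a standard cut-off,
equal to $1$ on $B$ and supported in $2B$.
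Test $\cL u_s\ge-\lambda u_s$ against $\eta^2k^2u_s$.
Since $\lambda\le C/s$, we obtain the Caccioppoli inequality
\begin{align*}
\int_Bk^2|\nabla u_s|^2\d m
\le C\sup_{2B\cap\oD}u_s^2\int_{2B}(|\nabla k|^2+k^2/s)\,\d m.
\end{align*}
By the Schwarz inequality and Lemma \ref{lem: decomp}(ii), for every $\eps>0$,
\begin{align*}
\int_B|k\nabla k\cdot\nabla u_s|\,\d m
\le\int_{2B}\bar u_s\,(C_\eps|\nabla k|^2+\eps k^2/s)\,\d m.
\end{align*}
Summing over a cover of bounded overlap and integrating in $s$,
we bound \eqref{eq: h1} by $C_\eps\|\nabla k\|_t^2+C\eps\int k^2z_t\,\d m$.
For small $\eps$, Lemma \ref{lem: far} now yields
\begin{align}
\int k^2z_t\,\d m\le C\|\nabla k\|_t^2+\frac Ct\int_{B(o,K\sqrt t)}k^2q_t\,\d m.
\label{eq: h2}
\end{align}
By cut-off, \eqref{eq: h2} holds for all $k\in\cK$.

On $B(o,CK\sqrt t)$ the function $q_t$ is comparable to $1/m(B(o,\sqrt t))$.
So \eqref{eq: h2} and Theorem \ref{thm: GS}(i) provide $\alpha\in\bR$
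with $\int(k-\alpha)^2z_t\,\d m\le C\|\nabla k\|_t^2$.
If $k$ has mean zero, then $\alpha^2\le\|k-\alpha\|_t^2\le Ct\|\nabla k\|_t^2$.
As $\int z_t\,\d m\le C/t$, this bounds the first two terms in the proposition.
For the third, apply Lemma \ref{lem: transfer} with $r_0=0$,
$\nu=k^2\ell$, $\nu_1=C|\nabla k|^2m$ and $\nu_2=Ck^2m$.
Its hypothesis holds by Lemma \ref{lem: ground}.
\end{proof}

\section{Wiener integrals}\label{sec: Wint}

\subsection{A Gaussian bound}

Let $f\in L^2$ have bounded support.
By \eqref{eq: drift}, $\int f\cdot\d X=\int f\cdot\d\beta+\int f\cdot b(X_t)\d t$ is $Q$-integrable.
Denote by $\hat I(f)$ this variable minus its mean.

\begin{Prop}\label{prop: gauss}
We have $Q[\exp\hat I(f)]\le\exp(C\|f\|_{L^2}^2)$,
and hence $Q[\hat I(f)^2]\le C\|f\|_{L^2}^2$.
Moreover, if $Y$ is a square-integrable function of $X_T$ and $s<T$, then
\begin{align}
\Var Q[Y|\cF_s]\le(s/T)^c\Var Y.
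\label{eq: mixing}
\end{align}
\end{Prop}

\begin{proof}
By the Schwarz inequality it suffices to treat the centered drift term.
By \eqref{eq: drift} and Fatou's lemma, we may take $f\in C_c^\infty(0,T)$
and replace $b$ by $\tilde b=\theta b$, where $\theta\in C_c^\infty(D)$ and $0\le\theta\le1$. Put
\begin{align*}
V_t(x)=f(t)\cdot\big(\tilde b(x)-Q[\tilde b(X_t)]\big),\qquad
v_t(x)=Q\Big[\exp\int_t^TV_s(X_s)\d s\,\Big|\,X_t=x\Big].
\end{align*}
The function $v$ is bounded, smooth in $D$, and solves $\partial_tv+\cL v+Vv=0$.
It\^o's formula gives, for a.e. $t$,
\begin{align*}
\frac{\d}{\d t}\|v_t\|_t^2=\|\nabla v_t\|_t^2-2Q[(V_tv_t^2)(X_t)].
\end{align*}
Let $\alpha=Q[v_t(X_t)]$. Since $V_t$ is centered and $|V_t|\le|f(t)|(|b|+C/\sqrt t)$,
Proposition \ref{prop: hardy} gives
\begin{align*}
|Q[(V_tv_t^2)(X_t)]|\le\|V_t(v_t-\alpha)\|_t\|v_t+\alpha\|_t
\le C|f(t)|\,\|\nabla v_t\|_t\|v_t\|_t.
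\end{align*}
Thus $\frac{\d}{\d t}\|v_t\|_t^2\ge-C|f(t)|^2\|v_t\|_t^2$.
As $v_T=1$, we get $v_0(o)^2\le\exp(C\|f\|_{L^2}^2)$, as required.

For \eqref{eq: mixing} we may assume that $Y$ is bounded and centered.
With $v_t(x)=Q[Y|X_t=x]$, the same computation gives
$\frac{\d}{\d t}\|v_t\|_t^2=\|\nabla v_t\|_t^2\ge\frac ct\|v_t\|_t^2$.
\end{proof}

\subsection{An energy lemma}

The following argument by time reversal is that of F\"ollmer \cite{F} and Lyons--Zheng \cite{LZ}.

\begin{Lem}\label{lem: reversal}
Let $G$ be a bounded functional, and let $k_t(x)=Q[G|X_t=x]$ be chosen jointly measurable.
Then $k_t\in\cK$ for a.e. $t$, and $\int_0^\infty\|\nabla k_t\|_t^2\,\d t\le4Q[G^2]$.
\end{Lem}

\begin{proof}
Let $Y\in C_c^\infty((0,T)\times D;\bR^d)$, and let $\rho_t=p_t\varphi$ be the density of $X_t$.
The reversed process $(X_{T-s})$ is a space-time Doob transform of killed Brownian motion,
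with drift $\nabla\log p_{T-s}$.
The Stratonovich integrals of $Y$ along $X$ and along its reversal add up to zero.
Writing both in It\^o form, we see that
\begin{align*}
J=\int_0^T(\dv Y+Y\cdot b+Y\cdot\nabla\log p)(t,X_t)\,\d t
=\int_0^T\frac{\dv(\rho Y)}{\rho}(t,X_t)\,\d t
\end{align*}
is minus the sum of two Brownian integrals, each of variance $\int\|Y_t\|_t^2\d t$. Hence
\begin{align*}
\Big|\iint k\,\dv(\rho Y)\,\d x\,\d t\Big|^2=Q[GJ]^2\le4Q[G^2]\int\|Y_t\|_t^2\,\d t.
\end{align*}
Duality gives the bound. Then $k_t\in\cK$ for a.e. $t$, because $q_t$ is bounded below on bounded sets.
\end{proof}

\section{Cameron--Martin formula}\label{sec: proof}

\subsection{The energy of a translate}

For $a\in\bR^d$ define the measure
$\sigma_a=\{\varphi(\cdot+a)+\varphi(\cdot-a)\}\mu$, and for $h\in H$ put
\begin{align*}
e(t)=\int q_t\,\d\sigma_{h_t}.
\end{align*}
Since $\varphi$ has polynomial growth, the part $\{\zeta\le T\}$ of \eqref{eq: test} is always finite.
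By Lemma \ref{lem: exit},
\begin{align}
\text{\eqref{eq: test} holds}\quad\Longleftrightarrow\quad\int^\infty e(t)\,\d t<\infty.
\label{eq: etest}
\end{align}
Recall also that every $h\in H$ satisfies
\begin{align}
|h_t|=o(\sqrt t),\qquad\int_0^\infty|h_t|^2t^{-2}\d t\le4\|f\|_{L^2}^2,
\label{eq: Hardy1}
\end{align}
the second being Hardy's inequality.

Fix $a$, and set $\psi=\varphi(\cdot+a)$ and $w=\psi-\varphi$.
Let $B$ be a ball of radius $r\ge|a|$.
Let $0\le\eta\le1$ be smooth, equal to $1$ on $2B$ and supported in $3B$, with $|\nabla\eta|\le2/r$. Put
\begin{align*}
N=\int\eta^2(\psi\Delta\varphi+\varphi\Delta\psi),\qquad E=\int w^2|\nabla\eta|^2\d x.
\end{align*}
Since $\varphi\Delta\varphi=\psi\Delta\psi=0$,
we have $-w\Delta w=\psi\Delta\varphi+\varphi\Delta\psi$. Therefore
\begin{align}
N=\int\nabla(\eta^2w)\cdot\nabla w\,\d x=\int|\nabla(\eta w)|^2\d x-E.
\label{eq: energy}
\end{align}
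Moreover, $\int_{3B}w^2\d x\le|a|^2\ell(4B)$, and so
\begin{align}
\sigma_a(B)\le N\le\sigma_a(4B),\qquad E\le4|a|^2r^{-2}\ell(4B),\qquad N\le C\ell(4B).
\label{eq: NE}
\end{align}

\begin{Lem}\label{lem: local}
Let $|a|^2\le t/8$. Suppose that measures $\nu,\nu_1,\nu_2$ on $\oD$ satisfy
\begin{align*}
\nu(B)\le C\ell(4B),\qquad\nu(B)\le C\{\nu_1(4B)+r^{-2}\nu_2(4B)+E\}
\end{align*}
for all balls $B$ of radius $r\ge|a|$. Then
\begin{align*}
\int q_t\,\d\nu\le C\Big\{\int q_t\,\d\nu_1+\int z_t\,\d\nu_2+\frac{|a|^2}{t^2}\Big\}.
\end{align*}
\end{Lem}

\begin{proof}
Apply Lemma \ref{lem: transfer} with $r_0=|a|$ and with $\nu_2+4|a|^2\ell$ in place of $\nu_2$.
By \eqref{eq: annuli}, $\int z_t\,\d\ell\le C/t^2$ and $\int\Gamma_t\,\d\nu\le C/t$.
\end{proof}

\subsection{The first step}

\begin{Prop}\label{prop: ab}
Statement {\rm(a)} implies {\rm(b)}.
\end{Prop}

\begin{proof}
If $h$ is not a Cameron--Martin path on some $[0,T]$,
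then $W$ and its translate are singular on $\cF_T$. By (N1), so are $\sW$ and $T_h\sW$.

Suppose next that $f\in L^2_{\rm loc}\setminus L^2$.
Choose step functions $f_n$ with compact support in $[n,\infty)$
such that $\|f_n\|_{L^2}\le2^{-n}$ and $\int f_n\cdot f\,\d s=1$.
By Proposition \ref{prop: gauss} and (N2), the tail event $\{\hat I(f_n)\to0\}$ carries $\sW$.
Then $\{\hat I(f_n)\to1\}$ carries $T_h\sW$, and the measures are again singular.

So (a) implies $h\in H$. The measure $T_h\sW$ is carried by $\{g(X-h)<\infty\}$,
and $\sW$ by $\{g<\infty\}$. Under (a), each measure charges the set that carries the other. This is (b).
\end{proof}

\subsection{The second step}

\begin{Prop}\label{prop: bc}
Statement {\rm(b)} implies {\rm(c)}.
\end{Prop}

\begin{proof}
By (N2) and \eqref{eq: Hardy1}, we can choose $T$ such that $|h_t|^2\le t/8$ for $t\ge T$
and both events
\begin{align*}
G^\pm=\{X_t\pm h_t\in D\text{ for all }t\ge T\}
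\end{align*}
have positive $Q$-probability. Put
\begin{align*}
k_t^\pm(x)=Q(G^\pm|X_t=x)/Q(G^\pm)-1.
\end{align*}
These functions are bounded and have mean zero. By Lemma \ref{lem: reversal},
\begin{align}
\int_T^\infty\|\nabla k_t^\pm\|_t^2\,\d t<\infty.
\label{eq: finite}
\end{align}
Fix $t\ge T$ with $k^\pm=k_t^\pm\in\cK$, and use the notation above with $a=h_t$. Set
\begin{align*}
y=k^+\varphi-(k^-\varphi)(\cdot+a),\qquad O=D\cap(D-a).
\end{align*}
By Lemma \ref{lem: ground}, $y\in H^1_{\rm loc}(\bR^d)$.

We claim that $\eta^2(w-y)\in H^1_0(O)$.
Apply the Markov property at time $t$, and then the Schwarz inequality
and the Cameron--Martin formula on $[0,1]$. For a.e. $x$ we get
\begin{align*}
0\le((1+k^\pm)\varphi)(x)
&\le Q(G^\pm)^{-1}W_x[\varphi(X_1)\,;\,X_s\pm h_{t+s}\in D\text{ for }s\le1]\\
&\le C(x)\,W_{x\pm a}(\zeta>1)^{1/4},
\end{align*}
with $C(x)$ locally bounded.
By regularity of the boundary, $W_x(\zeta>1)$ is continuous in $x$ and vanishes outside $D$.
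Since $k^\pm$ are bounded, it follows that both terms of
\begin{align*}
w-y=((1+k^-)\varphi)(\cdot+a)-(1+k^+)\varphi
\end{align*}
are dominated on $3B$ by a continuous function vanishing outside $O$.
So for $v=\pm\eta^2(w-y)$, the functions $(v-\eps)^+$ have compact support in $O$.
They converge to $v^+$ in $H^1$, which proves the claim.

The function $w$ is harmonic in $O$. Hence \eqref{eq: energy} gives
\begin{align*}
N=\int\nabla(\eta^2y)\cdot\nabla w\,\d x\le P\,\|\eta\nabla w\|_{L^2},\qquad
P=\|\nabla(\eta y)\|_{L^2}+\|y\nabla\eta\|_{L^2}.
\end{align*}
It also gives $\|\eta\nabla w\|_{L^2}\le\sqrt N+2\sqrt E$. Thus $N\le C(P^2+E)$.
Applying Lemma \ref{lem: ground} to $\eta k^+$ and $\eta(\cdot-a)k^-$, we obtain
\begin{align*}
\sigma_a(B)\le N\le C\sum_\pm\int_{4B}\big(|\nabla k^\pm|^2+r^{-2}(k^\pm)^2\big)\d m+CE.
\end{align*}
Lemma \ref{lem: local} and Proposition \ref{prop: hardy} now show that
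\begin{align*}
e(t)\le C\big\{\|\nabla k_t^+\|_t^2+\|\nabla k_t^-\|_t^2+|h_t|^2/t^2\big\}
\quad\text{for a.e. }t\ge T.
\end{align*}
We conclude by \eqref{eq: finite}, \eqref{eq: Hardy1} and \eqref{eq: etest}.
\end{proof}

\subsection{The third step}

\begin{Prop}\label{prop: cd}
Assume {\rm(c)}. Then $\sW$-a.e., as $t\to\infty$, we have $\varphi(X_t\pm h_t)/\varphi(X_t)\to1$,
and $\int_0^tf\cdot\d X$ has a finite limit.
\end{Prop}

\begin{proof}
By (N2) we may work under $Q$, and by symmetry we need only consider $+h$. On $D$ set
\begin{align*}
R_t=\varphi(\cdot+h_t)/\varphi,\qquad k_t=\min(R_t,2)-1.
\end{align*}
Fix a large $t$, and write $a=h_t$, $k=k_t$ and $v=(\psi-2\varphi)^+$.
Then $k\varphi=w-v$, so $k\in\cK$. Also $v\le|w|$ and $|k|\varphi\le|w|$.
The function $v$ vanishes on the support of $\Delta\psi$
and equals $\psi$ on the support of $\Delta\varphi$. Hence
\begin{align*}
\int|\nabla(\eta v)|^2\d x-\int v^2|\nabla\eta|^2\d x
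=\int\nabla(\eta^2v)\cdot\nabla(\psi-2\varphi)\,\d x
=2\int\eta^2\psi\Delta\varphi\le2N.
\end{align*}
Together with \eqref{eq: energy}, this gives $\int|\nabla(\eta k\varphi)|^2\d x\le C(N+E)$.
By Lemma \ref{lem: ground}, the measure $\nu=(|\nabla k|^2+k^2|b|^2)m$
therefore satisfies $\nu(B)\le C(N+E)$.
By \eqref{eq: NE}, Lemma \ref{lem: local} applies with $\nu_1=\sigma_a$ and $\nu_2=0$, and gives
\begin{align*}
\|\nabla k_t\|_t^2+\|k_tb\|_t^2\le C\{e(t)+|h_t|^2/t^2\}.
\end{align*}
Furthermore $\|k_t\|_t^2\le C\int\Gamma_tw^2\d x\le C|h_t|^2/t$ by \eqref{eq: annuli}.
So \eqref{eq: etest} and \eqref{eq: Hardy1} imply
\begin{align}
\int^\infty\big(|\nabla k_t|^2+k_t^2|b|^2+k_t^2/t\big)(X_t)\,\d t<\infty\qquad Q\text{-a.s.}
\label{eq: pathwise}
\end{align}

Where $R>0$ we have $\cL R=0$ and $\partial_tR=f\cdot(\nabla R+Rb)$.
Let $0<\eps<1/2$, and let $\Phi$ be smooth, with $\Phi(x)=0$ for $|x-1|\le\eps/2$
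and $\Phi(x)=1$ for $|x-1|\ge\eps$.
The function $\Phi(\varphi(x+a)/\varphi(x))$ is smooth in $(x,a)\in D\times\bR^d$.
So, along the path,
\begin{align*}
\d\Phi(R)=\Phi'(R)\nabla R\cdot\d\beta
+\big\{\tfrac12\Phi''(R)|\nabla R|^2+\Phi'(R)f\cdot(\nabla R+Rb)\big\}\d t.
\end{align*}
On the support of $\Phi'$ we have $\nabla R=\nabla k$ and $|k|\ge\eps/2$.
By \eqref{eq: pathwise} and $f\in L^2$, the martingale part has finite quadratic variation
and the drift is absolutely integrable. Thus $\Phi(R_t(X_t))$ converges a.s.
The limit is $0$, because \eqref{eq: pathwise} forces $\liminf|k_t(X_t)|=0$.
As $\eps$ is arbitrary, $R_t(X_t)\to1$.

For large times we therefore have
\begin{align*}
\d\log R=\nabla\log R\cdot\d\beta
+\big\{f\cdot\nabla\log R-\tfrac12|\nabla\log R|^2\big\}\d t+f\cdot b\,\d t.
\end{align*}
Here $\log R$ converges, and by \eqref{eq: pathwise} so do the integrals of the first two terms on the right.
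Hence $\int_0^tf\cdot b(X_s)\d s$ converges. So does $\int_0^tf\cdot\d\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

By Propositions \ref{prop: ab} and \ref{prop: bc}, only (c)$\Rightarrow$(d) remains.
Proposition \ref{prop: cd} shows that $\cE(f;X)\in(0,\infty)$ exists and that $g(X\pm h)<\infty$, $\sW$-a.e.
Let $F_s\ge0$ be $\cF_s$-measurable and $t\ge s\vee T$.
By \eqref{eq: WT} and the Cameron--Martin formula for $W$,
\begin{align*}
\sW_T[F_s(X+h)]
&=W[F_s\,\varphi(X_t-h_t)\cE_t(f;X)\,;\,X-h\in D\text{ on }[T,t]]\\
&\ge\sW_T\Big[F_s\,\frac{\varphi(X_t-h_t)}{\varphi(X_t)}\cE_t(f;X)\,;\,X-h\in D\text{ on }[T,t]\Big].
\end{align*}
Let $t\to\infty$. Fatou's lemma and the monotone class theorem give
\begin{align*}
\sW_T[F(X+h)]\ge\sW_T[F\,\cE(f;X)\,;\,X-h\in D\text{ on }[T,\infty)]
\end{align*}
for all measurable $F\ge0$. Letting $T\to\infty$, we obtain $T_h\sW\ge\cE(f;\cdot)\,\sW$.

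In the same way, $T_{-h}\sW\ge\cE(-f;\cdot)\,\sW$.
Apply $T_h$ to this inequality and use $\cE(-f;X-h)=1/\cE(f;X)$.
We get $\sW\ge\cE(f;\cdot)^{-1}\,T_h\sW$.
The two inequalities prove \eqref{eq: CM}. \qed

\section{Proofs of the corollaries}\label{sec: cor}

\begin{proof}[Proof of Corollary \ref{cor: tests}]
We estimate $e(t)$ by Theorem \ref{thm: GS}(ii) and apply \eqref{eq: etest}.

(i) Here $\varphi$ is a multiple of $\log^+|x|$, and $\mu$ is uniform on the unit circle.
For $t\ge2$ we have $m(B(o,\sqrt t))\asymp t(\log t)^2$.
The total mass of $\sigma_a$ is comparable to $\log(1+|a|)$. This gives \eqref{eq: plane}.
Next,
\begin{align*}
Q[|b(X_t)|]=\int q_t\varphi|\nabla\varphi|\,\d x\le C/(\sqrt t\log t),
\end{align*}
which is square-integrable on $[2,\infty)$.
So $\int_0^\infty f\cdot\d X$ converges for every $f\in L^2$.

For the other two cases, we show that for the relevant $a$, and for $|a|/r$ small,
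\begin{align}
\sigma_a(B(0,r))\asymp\Theta(a/r)\,r^{-2}m(B(0,r)),
\label{eq: scaling}
\end{align}
with $\Theta(a)=\dist(a,L)$ in (ii) and $\Theta(a)=|a|^\tau$ in (iii).
Summation over annuli then gives $e(t)\asymp\Theta(h_t/\sqrt t)/t$ for large $t$.

(ii) Since $\varphi$ is homogeneous, we may take $r=1$.
Barriers in supporting half-spaces give $\varphi(x)\le C\dist(x,D^c)$ on bounded sets.
As $D$ is invariant under $L$, this proves the upper bound.
On a small piece of the interior of a facet with normal $n$,
the function $\varphi|_{\oD}$ is smooth with positive inward derivative.
So this piece contributes at least $c|a\cdot n|$.
The normals of the facets span $L^\perp$, which proves the lower bound.

(iii) The domain is uniform, because every interval of the axis contains a gap of comparable length.
It is regular by Wiener's criterion and self-similarity.
We use the standard quasi-multiplicativity of harmonic measure on Cantor sets (see \cite{Ca}).
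For a binary word $u$, let $S_u$ be the increasing similarity of $\mathbf C$ onto its piece $\mathbf C_u$.
Let $O$ be the $\frac12$-neighbourhood of $[0,1]\times\{0\}$.
The Harnack inequality on $\partial O$ and the maximum principle give constants $c_u$ with
$\varphi\circ S_u\asymp c_u\varphi$ on $O$, uniformly in $u$.
As in Lemma \ref{lem: exit}, the same comparison holds for the Laplacians.
Thus $c_u\asymp\mu(\mathbf C_u)$ and $\mu(\mathbf C_{uv})\asymp\mu(\mathbf C_u)\mu(\mathbf C_v)$.

It follows that $s_n=\sum_{|u|=n}\mu(\mathbf C_u)^2$ satisfies $s_{n+n'}\asymp s_ns_{n'}$.
So $s_n\asymp3^{-\tau n}$ for some $\tau$.
The Schwarz inequality gives $s_n\ge c2^{-n}$, and the continuity of $\varphi$ gives $s_n\to0$.
Hence $0<\tau\le\log2/\log3$.
If $a$ is vertical and $3^{-n-2}\le|a|\le3^{-n-1}$,
then $\varphi(\cdot\pm a)\asymp c_u$ on $\mathbf C_u$ for $|u|=n$.
Therefore $\sigma_a(\mathbf C)\asymp s_n\asymp|a|^\tau$.
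By uniqueness, $\varphi(3\,\cdot)$ is a multiple of $\varphi$, and \eqref{eq: scaling} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: moving}]
We have $W(\zeta>t)=Q[1/\varphi(X_t)]$. Put $Y_t=1/(\varphi(X_t)W(\zeta>t))$, so that $Q[Y_t]=1$.
Let $v_t=t^{-d/2}m(B(o,\sqrt t))$. The Gaussian upper bound gives $Q[\varphi(X_t)^{-2}]\le C/v_t$.
On the other hand, $\varphi^2\le Cv_t$ on $B(o,\sqrt t)$,
and $X_t$ lies in this ball with probability at least $c$.
So $W(\zeta>t)\ge c/\sqrt{v_t}$, and $(Y_t)$ is bounded in $L^2(Q)$.
By \eqref{eq: mixing}, $Y_t\to1$ weakly in $L^2(Q)$.

By Proposition \ref{prop: gauss}, $\hat I(f1_{[0,t]})$ converges in $L^2(Q)$
and has bounded exponential moments of every order.
Hence $\e^{-M_t}\cE_t(f;X)$ converges in $L^2(Q)$ to some $Z>0$.
For bounded $\cF_s$-measurable $F$ we obtain
\begin{align*}
\e^{-M_t}\frac{W[F\,;\,\zeta(X+h)>t]}{W(\zeta>t)}
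=Q[F(X-h)\,\e^{-M_t}\cE_t(f;X)\,Y_t]\to Q[F(X-h)Z].
\end{align*}
This proves the convergence, with $c_h=Q[Z]$.
It also shows that $Q^h\ll T_{-h}\sW$, so $Q^h$ is singular with respect to $\sW$ if $h$ is not admissible.

If $h$ is admissible, then $\cE_t(f;X)$ converges in $(0,\infty)$.
So $M_t$ has a finite limit $M$, and $\e^MZ=\cE(f;X)$. By \eqref{eq: CM},
\begin{align*}
Q[F(X-h)\cE(f;X)]=\sW[F\,;\,\zeta(X+h)=\infty],
\end{align*}
which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ibp}]
We may assume $\|f\|_{L^2}=1$.
Let $I=\int_0^\infty f\cdot\d X$, and let $\gamma$ be the standard Gaussian density.
We have $I(X+sh)=I(X)+s$ for a.e. $(s,X)$. For $G\ge0$, formula \eqref{eq: CM} gives
\begin{align*}
\int\d s\,\sW[\gamma(I+s)G(X+sh)]=\int\d s\,\sW[\gamma(I)\e^{sI-s^2/2}G]=\sW[G].
\end{align*}
In other words,
\begin{align}
\sW[G]=\sW\Big[\int G\big(X+(s-I)h\big)\gamma(s)\,\d s\Big].
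\label{eq: lines}
\end{align}
If $\phi$ is locally absolutely continuous and $\phi,\phi'\in L^1(\gamma)$, then
$\int|s\phi|\gamma\,\d s\le C\int(|\phi|+|\phi'|)\gamma\,\d s$ and
$\int\phi'\gamma\,\d s=\int s\phi\gamma\,\d s$.
Apply these facts to $\phi(s)=F(X+(s-I)h)$ and integrate by means of \eqref{eq: lines}.
\end{proof}

\end{document}
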